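\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}^{n-1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}^n}
\newcommand{\Ke}{\mathcal{K}^n_e}
\newcommand{\Haus}{\mathcal{H}^{n-1}}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{The (Variational) Rolling Stones, Stripped}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Langharst and Ulivelli solved the even logarithmic Minkowski problem, under the strict subspace concentration condition, for homogeneous monotone functionals that satisfy an isoperimetric inequality and a Hadamard formula. We give a short, self-contained proof of their theorem. The compactness step, which rested on John's theorem and an asymptotic analysis of cross-polytopes, is replaced by a greedy choice of $n$ directions. We also show that a symmetry assumption, tacit in the original statement, cannot be omitted.
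\end{abstract}

\maketitle

\section{Introduction}

Minkowski's existence theorem describes the measures on the unit sphere $\sph$ that are surface area measures of convex bodies. Since the surface area measure is the first variation of volume, one obtains new problems of this type by changing either the variation or the functional. We shall do both.

Our reference for convex geometry is \cite{Sch}. Let $\K$ be the family of compact convex subsets of $\R^n$ with the origin in their interior, and let $\Ke$ consist of those with $K=-K$. We write $h_K$, $N_K$ and $S_K$ for the support function, the Gauss map and the surface area measure of $K$, and $B_2^n$ for the unit ball. The total mass of a measure $\nu$ on $\sph$ is denoted by $|\nu|$.

The logarithmic Minkowski problem prescribes the cone measure $\frac1n h_K\,dS_K$, and goes back to Firey's model of worn stones \cite{Fi}. Its even case was solved by B\"or\"oczky, Lutwak, Yang, and Zhang \cite{BLYZ}. The heart of their work is that an even measure $\nu$ is the cone measure of a symmetric body if it satisfies the \emph{strict subspace concentration condition}
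\begin{equation}\label{eq:SSCC}
\nu(H\cap\sph)<\frac{\dim H}{n}\,|\nu|\qquad\text{for all subspaces $H$ with }0<\dim H<n.
\end{equation}

Crasta and Fragal\`a \cite{CrF} studied stones whose erosion is governed by a variational energy. A model example is the torsional rigidity
\[
\tau(K)=\sup\Big\{\Big(\int_K|w|\,dx\Big)^2\Big/\int_K|\nabla w|^2\,dx\ :\ 0\ne w\in H^1_0(\operatorname{int}K)\Big\}.
\]
If $w_K\in H_0^1(\operatorname{int}K)$ solves $-\Delta w_K=1$, the counterpart of the cone measure is
\[
\mathcal{T}_K(E)=\frac1{n+2}\int_{N_K^{-1}(E)}h_K(N_K(x))\,|\nabla w_K(x)|^2\,d\Haus(x).
\]
Langharst and Ulivelli \cite{LU} extended the above existence result to a whole class of functionals. Their main theorem is Theorem~\ref{t:main} below, and for $\tau$ it reads as follows.

\begin{theorem}[\cite{LU}]\label{t:torsion}
Every nonzero, finite, even Borel measure on $\sph$ satisfying \eqref{eq:SSCC} equals $\mathcal{T}_K$ for some $K\in\Ke$.
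\end{theorem}

The solution is found by minimization, and the difficulty is to show that $\int\log h_K\,d\nu$ prevents a minimizing sequence from degenerating. In \cite{BLYZ}, John's theorem is used to replace the bodies by cross-polytopes. Their axes are made to converge, the sphere is partitioned according to the limiting frame, the masses of the pieces are computed in a further limit, and an arithmetic lemma prepares a summation by parts. The proof in \cite{LU} makes the same reduction and then quotes \cite[Lemma 6.2]{BLYZ}. The same partition is used for chord measures in \cite{LXYZ} and, very recently, for weighted cone measures in \cite{Liu}.

We work directly with a single body $K$. Choose $u_1\in\sph$ where $h_K$ is smallest, then $u_2$ where $h_K$ is smallest among the directions at distance at least $\delta$ from $\R u_1$, and so on. The numbers $h_K(u_k)$ bound the volume from above, because $K$ lies in the parallelepiped they define. They also bound $\int\log h_K\,d\nu$ from below, because they are minima over sets of large measure. Comparing the two bounds gives the required estimate, with no approximating ellipsoid or cross-polytope. The only result from convex geometry that the proof quotes is Blaschke's selection theorem.

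Several ingredients are borrowed. The minimization problem and its first variation come from \cite{BLYZ,LU}. The uniform version of \eqref{eq:SSCC} in Lemma~\ref{l:uniform} is a standard compactness statement, and B\"or\"oczky and Guan \cite{BG} prove entropy estimates under a hypothesis of that form. Our selection rule is a metric version of the greedy algorithm for a basis of least weight \cite{Ed}. A greedy selection followed by telescoping was used by Bennett, Carbery, Christ, and Tao \cite[Section 5]{BCCT} to bound Brascamp--Lieb constants. The contribution here is to run the selection on $h_K$ itself, so that one construction supplies both bounds.

For $\tau$, the first Dirichlet eigenvalue, and two other families of functionals, Liu, Lu, and Sun \cite{LLS} have recently obtained necessary and sufficient conditions, as well as uniqueness. They use a general variational principle whose proof we have not compared with ours. For the first two functionals, our argument also yields the sufficiency of their conditions.

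Section~\ref{s:setting} describes the class of functionals and states the main theorem, which is proved in Section~\ref{s:proof}. Section~\ref{s:remarks} contains two remarks on the hypotheses and is not needed for the proof.

\section{The General Setting}\label{s:setting}

\subsection{Properties of the functional}
The Wulff shape of a positive function $q\in C(\sph)$ is
\[
[q]=\{x\in\R^n:\langle x,u\rangle\le q(u)\text{ for all }u\in\sph\}\in\K .
\]
It satisfies $h_{[q]}\le q$ and is symmetric when $q$ is even. Moreover, $[h_K]=K$.

Fix $\alpha\neq0$, and let $\F:\K\to(0,\infty)$ be $\alpha$-homogeneous, that is, $\F(tK)=t^\alpha\F(K)$ for $t>0$. The assumptions of \cite{LU} are the following.
\begin{itemize}
\item[(\textbf{A})] If $K\subseteq L$, then $\sgn(\alpha)\F(K)\le\sgn(\alpha)\F(L)$.
\item[(\textbf{B})] There is $C>0$ such that $\F(K)^{1/\alpha}\le C\vol_n(K)^{1/n}$ for all $K\in\K$.
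\item[(\textbf{C})] For every $K\in\K$ there is a finite Borel measure $V_{\F,K}$ on $\sph$, the \emph{variational measure} of $K$, such that
\[
\frac{d}{dt}\F([h_Ke^{tf}])\Big|_{t=0}=\alpha\int_{\sph}f\,dV_{\F,K}\qquad\text{for all }f\in C(\sph).
\]
\end{itemize}
In \cite{LU} one also has $\F(K)=\mu_K(K)$ for a measure $\mu_K$ with density $\phi_K$, and $dV_{\F,K}=\frac1{|\alpha|}h_K\,dS_K^{\mu_K}$, where $S_K^{\mu_K}$ is the image of $\phi_K\,d\Haus|_{\partial K}$ under $N_K$. We shall not need this additional structure.

By (\textbf{A}), the functional $\F^{1/\alpha}$ is increasing and $1$-homogeneous, whatever the sign of $\alpha$. If $s=\|\log p-\log q\|_\infty$, then $e^{-s}[q]\subseteq[p]\subseteq e^s[q]$. Hence, as also observed in \cite[Section 2.1]{LLS},
\begin{equation}\label{eq:lip}
\Big|\frac1\alpha\log\F([p])-\frac1\alpha\log\F([q])\Big|\le\|\log p-\log q\|_\infty .
\end{equation}
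We call $\F$ \emph{even} if $\F(-L)=\F(L)$ for all $L\in\K$.

\begin{theorem}[{\cite[Theorem 2.1]{LU}}]\label{t:main}
Let $\F$ be $\alpha$-homogeneous, $\alpha\ne0$, with properties {\rm(\textbf{A})}, {\rm(\textbf{B})} and {\rm(\textbf{C})}. Let $\nu$ be a nonzero, finite, even Borel measure on $\sph$ satisfying \eqref{eq:SSCC}. Then there is $K\in\Ke$ such that $\F(K)=|\nu|$ and
\begin{equation}\label{eq:evenpart}
\nu(E)=\tfrac12\big(V_{\F,K}(E)+V_{\F,K}(-E)\big)\qquad\text{for all Borel sets }E\subseteq\sph.
\end{equation}
Thus $\nu=V_{\F,K}$ whenever $V_{\F,K}$ is even, and this is automatic if $\F$ is even.
\end{theorem}

In \cite{LU} the conclusion is printed as $\nu=V_{\F,K}$, with no mention of evenness. The proof there uses only even test functions, so it tacitly assumes that $V_{\F,K}$ is even. This holds in all the applications made there. Without it the printed statement is false, as Proposition~\ref{p:example} shows.

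\subsection{Torsional rigidity and the first eigenvalue}
Both $\tau$ and the first Dirichlet eigenvalue $\lambda_1$ are even and satisfy (\textbf{A}), with $\alpha=n+2$ and $\alpha=-2$, respectively. Property (\textbf{B}) is the Saint-Venant inequality for $\tau$ and the Faber--Krahn inequality for $\lambda_1$; see \cite{PS}. Let $v_K$ be the first eigenfunction, normalized in $L^2(K)$. For $g\in C(\sph)$, the Hadamard formulas \cite[Theorem 4.1]{CF} and \cite[Theorem 7.5]{Je} state that
\begin{align*}
\frac{d}{dt}\tau([h_K+tg])\Big|_{t=0}&=\int_{\partial K}g(N_K)\,|\nabla w_K|^2\,d\Haus,\\
\frac{d}{dt}\lambda_1([h_K+tg])\Big|_{t=0}&=-\int_{\partial K}g(N_K)\,|\nabla v_K|^2\,d\Haus .
\end{align*}
Since $h_Ke^{tf}=h_K+tfh_K+O(t^2)$ uniformly, \eqref{eq:lip} turns these formulas into (\textbf{C}), with $V_{\tau,K}=\mathcal{T}_K$. Therefore Theorem~\ref{t:main} contains Theorem~\ref{t:torsion} and its analogue for $\lambda_1$.

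\section{Rock and a Hard Place: Proof of the Main Theorem}\label{s:proof}

Put $\sigma=\nu/|\nu|$. We shall minimize over $\Ke$ the dilation invariant functional
\[
J(K)=\int_{\sph}\log h_K\,d\sigma-\frac1\alpha\log\F(K).
\]

\begin{lemma}\label{l:variation}
If $K$ minimizes $J$ on $\Ke$ and $\F(K)=|\nu|$, then \eqref{eq:evenpart} holds. If $\F$ is even, then so is $V_{\F,K}$.
\end{lemma}

\begin{proof}
Let $f\in C(\sph)$ be even, and set $K_t=[h_Ke^{tf}]\in\Ke$. Since $h_{K_t}\le h_Ke^{tf}$, for all $t\in\R$ we have
\[
0\le J(K_t)-J(K)\le t\int_{\sph}f\,d\sigma-\frac1\alpha\log\frac{\F(K_t)}{\F(K)}.
\]
The right side vanishes at $t=0$ and is differentiable there by (\textbf{C}), so its derivative is zero. As $\F(K)=|\nu|$, this says that $\int f\,d\nu=\int f\,dV_{\F,K}$. Since $\nu$ is even, \eqref{eq:evenpart} follows.

For an arbitrary $f\in C(\sph)$, put $\check f(u)=f(-u)$. Then $[h_Ke^{t\check f}]=-[h_Ke^{tf}]$. If $\F$ is even, (\textbf{C}) therefore gives $\int\check f\,dV_{\F,K}=\int f\,dV_{\F,K}$.
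\end{proof}

It remains to find a minimizer. For a subspace $H$ and $\delta>0$, write
\[
A_\delta(H)=\{u\in\sph:\dist(u,H)\ge\delta\}.
\]
Condition \eqref{eq:SSCC} is precisely the hypothesis of the next lemma with $\theta=1/n$.

\begin{lemma}\label{l:uniform}
Let $\theta\ge0$, and suppose that $\sigma(\sph\setminus H)>\theta(n-\dim H)$ whenever $0<\dim H<n$. Then there is $\delta\in(0,1]$ such that, for all these $H$,
\begin{equation}\label{eq:uniform}
\sigma(A_\delta(H))\ge(\theta+\delta)(n-\dim H).
\end{equation}
\end{lemma}

\begin{proof}
Otherwise, for each $j\ge1$ some $H_j$ violates \eqref{eq:uniform} with $\delta=1/j$. Along a subsequence, the $H_j$ have the same dimension and converge to a subspace $H$. Every $u\in\sph\setminus H$ then belongs to $A_{1/j}(H_j)$ for large $j$. Fatou's lemma gives $\sigma(\sph\setminus H)\le\theta(n-\dim H)$, a contradiction.
\end{proof}

\begin{lemma}\label{l:greedy}
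With $\theta$ and $\delta$ as in Lemma~\ref{l:uniform}, every $K\in\Ke$ with $\min_{\sph}h_K=1$ satisfies
\[
\int_{\sph}\log h_K\,d\sigma\ge(\theta+\delta)\log\big((\delta/2)^n\vol_n(K)\big).
\]
\end{lemma}

\begin{proof}
Start with $H_0=\{0\}$. For $k=1,\dots,n$, let $u_k$ minimize $h_K$ on the nonempty compact set $A_\delta(H_{k-1})$, and put
\[
H_k=\operatorname{span}(u_1,\dots,u_k),\qquad a_k=\log h_K(u_k).
\]
Then $\dim H_k=k$. The sets $A_\delta(H_k)$ decrease and $A_\delta(H_0)=\sph$, so $0=a_1\le a_2\le\dots\le a_n$.

Being symmetric, $K$ lies in the parallelepiped $\{x:|\langle x,u_k\rangle|\le e^{a_k}\text{ for all }k\}$. Since $|\det(u_1,\dots,u_n)|=\prod_k\dist(u_k,H_{k-1})\ge\delta^n$, we obtain
\begin{equation}\label{eq:box}
\vol_n(K)\le(2/\delta)^n\,e^{a_1+\dots+a_n}.
\end{equation}

On the other hand, $\log h_K\ge a_{k+1}$ on $A_\delta(H_k)$ for $0\le k\le n-1$. Applying this, at each point of the sphere, with the largest $k$ for which $A_\delta(H_k)$ contains the point, we get
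\[
\log h_K\ge\sum_{k=1}^{n-1}(a_{k+1}-a_k)\,\mathbf{1}_{A_\delta(H_k)} .
\]
Integrating and using \eqref{eq:uniform},
\[
\int_{\sph}\log h_K\,d\sigma\ge(\theta+\delta)\sum_{k=1}^{n-1}(n-k)(a_{k+1}-a_k)=(\theta+\delta)(a_1+\dots+a_n).
\]
The claim now follows from \eqref{eq:box}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take a minimizing sequence $K_j\in\Ke$ for $J$, dilated so that $\min_{\sph}h_{K_j}=1$. Lemma~\ref{l:greedy} with $\theta=1/n$ and property (\textbf{B}) give
\begin{equation}\label{eq:coercive}
J(K_j)\ge\delta\log\vol_n(K_j)-C',
\end{equation}
where $C'$ does not depend on $j$. Hence the volumes are bounded. For $0\ne x\in K_j$, the body $K_j$ contains the cone with apex $x$ and base $B_2^n\cap x^\perp$, whose volume is $|x|\vol_{n-1}(B_2^{n-1})/n$. So the bodies $K_j$ lie in a fixed ball.

By Blaschke's selection theorem, a subsequence converges to a symmetric compact convex set $K\supseteq B_2^n$. Along it, $\log h_{K_j}\to\log h_K$ uniformly, and \eqref{eq:lip} gives $J(K_j)\to J(K)$. Thus $K$ minimizes $J$. Since $\alpha\neq0$, we may dilate $K$ so that $\F(K)=|\nu|$, and Lemma~\ref{l:variation} completes the proof.
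\end{proof}

\section{Remarks on the Hypotheses}\label{s:remarks}

\subsection{Evenness}
The following functional has the form $\mu(K)$ for a fixed measure $\mu$, so it belongs to the framework of \cite{LU}. It shows that \eqref{eq:evenpart} cannot in general be improved to $\nu=V_{\F,K}$.

\begin{proposition}\label{p:example}
Let $n\ge2$, $\phi(x)=2+x_1/|x|$, and $\F(K)=\int_K\phi\,dx$. Then $\F$ is $n$-homogeneous and satisfies {\rm(\textbf{A})}, {\rm(\textbf{B})} and {\rm(\textbf{C})}, but $V_{\F,K}$ is not even for any $K\in\Ke$.
\end{proposition}

\begin{proof}
Homogeneity, (\textbf{A}) and (\textbf{B}) are clear, because $\phi$ is $0$-homogeneous and $1\le\phi\le3$. For (\textbf{C}) we differentiate radial functions, as in \cite{HLYZ}. The radial function $\rho_t$ of $[h_Ke^{tf}]$ is given by
\[
\log\rho_t(\xi)=\min\Big\{\log\frac{h_K(u)}{\langle u,\xi\rangle}+tf(u)\ :\ u\in\sph,\ \langle u,\xi\rangle>0\Big\}.
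\]
For almost every $\xi\in\sph$, the only minimizer at $t=0$ is $u_0=N_K(\rho_0(\xi)\xi)$. Any minimizers $u_t$ then tend to $u_0$ as $t\to0$, and
\[
tf(u_t)\le\log\rho_t(\xi)-\log\rho_0(\xi)\le tf(u_0).
\]
By dominated convergence, the derivative of $\F([h_Ke^{tf}])=\frac1n\int_{\sph}\phi\,\rho_t^n\,d\xi$ at $t=0$ is
\[
\int_{\sph}f\big(N_K(\rho_0(\xi)\xi)\big)\,\phi(\xi)\,\rho_0(\xi)^n\,d\xi=\int_{\partial K}f(N_K)\,h_K(N_K)\,\phi\,d\Haus .
\]
This proves (\textbf{C}), with the variational measure prescribed in \cite{LU}.

Now let $K\in\Ke$, and take the odd function $f(u)=\langle u,e_1\rangle/h_K(u)$. We apply the divergence theorem outside a small ball about the origin, whose boundary term vanishes in the limit since $\phi$ is bounded and $n\ge2$. This gives
\[
n\int_{\sph}f\,dV_{\F,K}=\int_{\partial K}\phi\,\langle N_K,e_1\rangle\,d\Haus=\int_K\frac{|x|^2-x_1^2}{|x|^3}\,dx>0 .
\]
Hence $V_{\F,K}$ is not even.
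\end{proof}

\subsection{The exponent in (\textbf{B})}
Property (\textbf{B}) was used only to obtain \eqref{eq:coercive}. Suppose instead that, for some $\theta\ge0$,
\[
\F(K)^{1/\alpha}\le C\vol_n(K)^\theta\qquad\text{for all }K\in\Ke\text{ with }\min_{\sph}h_K=1 .
\]
Then the same proof gives Theorem~\ref{t:main} with \eqref{eq:SSCC} replaced by the hypothesis of Lemma~\ref{l:uniform} for this $\theta$.

Such a body $K$ lies in a slab of width $2$, so the one-dimensional Poincar\'e inequality gives $\lambda_1(K)\ge\pi^2/4$. By the Cauchy--Schwarz inequality, $\tau(K)\le\vol_n(K)/\lambda_1(K)\le4\vol_n(K)/\pi^2$. We may thus take $\theta=0$ for $\lambda_1$ and $\theta=1/(n+2)$ for $\tau$. Solutions therefore exist as soon as
\[
\nu(H\cap\sph)<|\nu|\quad\text{for }\lambda_1,\qquad\nu(H\cap\sph)<\frac{\dim H+2}{n+2}\,|\nu|\quad\text{for }\tau,
\]
whenever $0<\dim H<n$. These two results are due to Liu, Lu, and Sun \cite[Theorem 1.3]{LLS}, who prove that the conditions are also necessary.

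\end{document}
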